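\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Kc}{\mathcal{K}}

\title{Uniqueness and stability for spherical Radon transforms with variable radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ integrate a function on $\rn$ over one sphere, of radius $r(y)$, about each center $y$. Webber and Quinto characterized the Bolker condition for $R$ and proved injectivity and stability for three particular radius functions. We prove a support theorem for every smooth $r$ with $|\nabla r|<1$, without analyticity, symmetry or the Bolker condition. The constant $1$ is sharp. For smooth functions and complete data we remove the gradient bound altogether, provided the infinite-order zeros of $1-|\nabla r|^2$ have $(n-1)$-dimensional measure zero. For $|\nabla r|<1$ we then give a necessary and sufficient condition for stability in $H^s$, in terms of chains of artifacts. The condition can depend on $s$. We apply the results to Compton Scatter Tomography (CST) and Ultrasound Reflection Tomography (URT).
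\end{abstract}
\maketitle

\noindent\textbf{Keywords:} spherical Radon transforms, support theorems, Carleman estimates, microlocal analysis

\section{Introduction}

This paper treats uniqueness and stability for the transform
\[
Rf(y)=\int_{S(y)}f\,dS,\qquad S(y)=\{x\in\rn:|x-y|=r(y)\},\qquad n\ge2,
\]
where $r$ is smooth and positive. Write $B(y)$ for the closed ball bounded by $S(y)$. Suppose that $|\nabla r|<1$ and $Rf=0$ on a connected open set of centers. We show that if $f$ vanishes near one of the balls $B(y)$, then it vanishes near all of them (Theorem \ref{thm:support}). When $f$ is smooth and $Rf=0$ on $\rn$, the same conclusion holds for a large class of $r$ with no bound on the gradient, including all real-analytic $r$ (Theorem \ref{thm:nograd}). Finally, for $|\nabla r|<1$, we determine exactly when $f$ can be recovered in $H^s$ from $Rf$ in $H^{s+(n-1)/2}$ (Theorem \ref{thm:stab}).

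In \cite{WQ}, Webber and Quinto show that $R$ satisfies the Bolker condition over an open set $\Omega$ exactly when $|\nabla r|<1$ and no point of $\Omega$ has an artifact in $\Omega$. If every covector is also visible, they call the reconstruction weakly stable. To pass from weak stability to a Sobolev estimate one needs injectivity, which they establish separately for three symmetric radius functions. Our results supply injectivity for general $r$, and replace the Bolker and visibility hypotheses by a condition which is also necessary.

For constant $r$, the support theorem is known; see John \cite{John}, Volchkov \cite{Volchkov}, and Agranovsky and Kuchment \cite{AK}. Those proofs use the convolution structure. For real-analytic families one can use analytic wavefront sets, as in \cite{BQ,Q93}. The general result of this kind, due to Mazzucchelli, Salo and Tzou \cite{MST}, gives local uniqueness at covectors where the Bolker condition holds. Analyticity cannot simply be omitted from it: Boman \cite{Boman} found a smooth positive weight for which the planar Radon transform is not injective. The recent survey \cite{JR} asks which regularity below analyticity allows support theorems, and when several branches of a canonical relation can be separated stably. We address both questions for $R$.

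Our uniqueness proofs regard $Rf=0$ as a Dirichlet condition for the Darboux equation on the graph $t=r(y)$. The wave equation was used to prove injectivity for spheres with centers on a hypersurface in \cite{FPR}. Here the graph is spacelike when $|\nabla r|<1$, and we use Carleman estimates. The multiplier computation is of a standard type (compare \cite{IK}). Weights built from the Lorentzian distance appear in \cite{AS}, and with timelike Dirichlet boundaries in \cite{Shao}. Weights which are singular on a null boundary appear in \cite{ASS}.

In \cite{SU}, Stefanov and Uhlmann study circles centered on a curve. They show that singularities can cancel along chains of mirror points, and that compact support can prevent this. Our stability criterion develops that idea. For $R$ the frequency changes along a chain, so the Sobolev index enters. We handle this with a bounded-orbit argument in the spirit of Ma\~n\'e \cite{Mane}.

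Section \ref{sec:def} fixes notation and recalls the known facts that we need. Section \ref{sec:uniq} contains the uniqueness theorems and section \ref{sec:stab} the stability criterion. In section \ref{sec:app} we return to the scanning geometries of \cite{WQ}.

\section{Definitions}\label{sec:def}

We use the following notation.
\begin{enumerate}
\item $S(y,t)$ and $B(y,t)$ are the sphere and closed ball with center $y$ and radius $t$. The open set of available centers is $Y$, and $q=1-|\nabla r|^2$.
\item For $f\neq0$ we put $K=\supp f$, $d(y)=\operatorname{dist}(y,K)$, $G=r-d$ and $W=\{G<0\}$. Thus $y\in W$ exactly when $B(y)\cap K=\emptyset$.
\item In the variables $(y,t)$, $\Box=\Delta_y-\partial_t^2$. For covectors $\zeta=(\xi,\zeta_0)$ we put $\ip{\zeta}{\zeta'}=\xi\cdot\xi'-\zeta_0\zeta_0'$, and $\phi''(\zeta)$ is the Hessian form of $\phi$ evaluated on the vector $(\xi,-\zeta_0)$. The symbol $\nabla$ is the gradient in $y$.
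\item $F=t-r(y)$, $\Sigma=\{F=0\}$ and $D=\{F<0\}$. Note that $\ip{dF}{dF}=-q$.
\item $\|\cdot\|_s$ is the norm of $H^s(\rn)$, and $H^s(\Kc)$ is the subspace of distributions supported in $\Kc$.
\end{enumerate}

For $f\in\mathcal D'(\rn)$ and $t>0$, let $u(y,t)=t^{(1-n)/2}\int_{S(y,t)}f\,dS$. The Darboux equation \cite{John} takes the form
\begin{equation}\label{darboux}
Pu:=\Box u+Vu=0,\qquad V=\frac{(n-1)(n-3)}{4t^2}.
\end{equation}
The condition $Rf=0$ says that $u=0$ on $\Sigma$. Also, $u$ is smooth near $(y,t)$ if $\WF(f)$ contains no conormal to $S(y,t)$. The next lemma is classical, and the proof follows \cite[Chapter I]{Helgason}.

\begin{lemma}\label{lem:front}
We have $u=0$ on $\{t<d(y)\}$, and $(y,d(y))\in\supp u$ for every $y\notin K$.
\end{lemma}
\begin{proof}
The first claim is clear. Suppose that $u(y',t)=0$ for $|y'-y|<4\delta$ and $|t-d(y)|<4\delta$, where $4\delta<d(y)$. Convolve $f$ with a mollifier supported in $B(0,\delta)$. The result, $g$, vanishes on $B(y,d(y)-\delta)$ and has zero integral over $S(y',t)$ for $|y'-y|<\delta$, $|t-d(y)|<4\delta$. Hence its integral over each $B(y',t)$ is zero too. Differentiating in $y'_i$ shows that $x_ig$ has the same two properties as $g$. By induction $g$ is orthogonal to all polynomials on these spheres, so $g=0$ on $B(y,d(y)+\delta)$. Shrinking the mollifier contradicts the definition of $d(y)$.
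\end{proof}

Now assume that $|\nabla r|<1$. By the asymptotics of the Fourier transform of the sphere, $R=R_++R_-$ modulo smoothing operators, where
\[
R_\pm f(y)=(2\pi)^{-n}\int e^{i(y\cdot\xi\mp r(y)|\xi|)}a_\pm(y,\xi)\hat f(\xi)\,d\xi
\]
and $a_\pm$ are classical symbols whose principal parts have modulus $(2\pi r/|\xi|)^{(n-1)/2}$. These are elliptic Fourier integral operators (FIOs). Their canonical relations $C_\pm:(x,\xi)\mapsto(y,\eta)$ are given by
\begin{equation}\label{canon}
y=x\pm r(y)\,\xi/|\xi|,\qquad \eta=\xi\mp|\xi|\nabla r(y),
\end{equation}
and are locally graphs. Each $(y,\eta)$ with $\eta\ne0$ has one preimage under $C_+$ and one under $C_-$, and these lie over different points of $S(y)$ \cite[section 3.1]{WQ}. If $f$ vanishes near one of the two points, ellipticity applies at the other. This gives the following lemma.

\begin{lemma}\label{lem:ell}
Suppose $|\nabla r(y)|<1$, $Rf=0$ near $y$, and $S(y)$ meets $K$ in at most one point. Then $\WF(f)$ contains no conormal to $S(y)$.
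\end{lemma}

We will also use Egorov's theorem \cite[section 25.3]{Hormander}. If $A$ is a pseudodifferential operator with compactly supported kernel and principal symbol $\sigma_A$, then $R_\pm^*AR_\pm$ is pseudodifferential with principal symbol $b_\pm^2\,\sigma_A\circ C_\pm$. Here $b_\pm^2$ is the squared modulus of the amplitude divided by the mixed Hessian determinant $1\mp\xi\cdot\nabla r/|\xi|$ of the phase. By \eqref{canon}, $(|\xi|\mp\xi\cdot\nabla r)^2=q|\eta|^2+(\eta\cdot\nabla r)^2$. Therefore
\begin{equation}\label{symbol}
b_\pm^2=\beta(y,\eta)\,|\xi|^{2-n},\qquad
\beta=(2\pi r)^{n-1}\big(q|\eta|^2+(\eta\cdot\nabla r)^2\big)^{-1/2},
\end{equation}
with the same function $\beta$ for both signs.

\section{Uniqueness for smoothly varying $r$}\label{sec:uniq}

In this section we take $f$ real-valued, which is no loss of generality.

\subsection{A Carleman estimate}
We allow a variable scale $m$ in the estimate, so that it also applies to the singular weight in section \ref{sec:nograd}.

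\begin{lemma}\label{lem:carl}
Let $O\subset Y\times(0,\infty)$ be open, let $\phi,\mu,m$ be smooth on $O$ with $m>0$, and put $h=\frac12\Box\phi-\mu$. Suppose that, for some $C>0$, the following hold on $O$:
\begin{enumerate}
\item[(a)] $\phi''(\zeta)-\mu\ip\zeta\zeta+C\ip{d\phi}{\zeta}^2\ge0$ for all $\zeta$;
\item[(b)] $\phi''(d\phi)+\mu\ip{d\phi}{d\phi}\ge m^2/C$;
\item[(c)] $\mu^2+h^2+|\Box h|+V^2\le Cm^2$;
\item[(d)] $q\,\ip{d\phi}{dF}\ge0$ on $\Sigma$.
\end{enumerate}
Then there are $C'$ and $\tau_0$ such that
\[
\tau^3\int_{D\cap O}m^2e^{2\tau\phi}U^2\le C'\int_{D\cap O}e^{2\tau\phi}(PU)^2,\qquad\tau\ge\tau_0,
\]
for all real $U\in C^\infty(O)$ which vanish on $\Sigma$ and have $\supp U\cap\overline D$ compact in $O$.
\end{lemma}
\begin{proof}
Put $w=e^{\tau\phi}U$ and $Sw=\ip{d\phi}{dw}+hw$. Then
\[
e^{\tau\phi}\Box U=\Box w+\tau^2\ip{d\phi}{d\phi}w-2\tau Sw-2\tau\mu w.
\]
Multiply by $-Sw$ and integrate by parts over $D\cap O$. On $\Sigma$ we have $w=0$ and $dw=w_t\,dF$, so
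\begin{align*}
-\int e^{\tau\phi}(\Box U)Sw={}&\frac12\int_\Sigma q\,\ip{d\phi}{dF}w_t^2\,dy+\int\big[2\tau(Sw)^2+2\tau\mu wSw-\tfrac12(\Box h)w^2\big]\\
&+\int\big[\phi''(dw)-\mu\ip{dw}{dw}\big]+\tau^2\int\big[\phi''(d\phi)+\mu\ip{d\phi}{d\phi}\big]w^2 .
\end{align*}
The boundary term is nonnegative by (d). By (a), the third integrand is at least $-2C(Sw)^2-2Ch^2w^2$. Also $2\tau\mu wSw\ge-\tau(Sw)^2-\tau\mu^2w^2$. By (b) and (c), for large $\tau$ the right side is at least $\int[\frac\tau2(Sw)^2+\frac{\tau^2}{2C}m^2w^2]$. The left side is at most $\int[\frac\tau2(Sw)^2+\frac1{2\tau}e^{2\tau\phi}(\Box U)^2]$. This proves the estimate for $\Box$, and (c) allows us to absorb $V$.
\end{proof}

\subsection{The support theorem}

\begin{theorem}\label{thm:support}
Let $Y\subset\rn$ be open and connected, and let $r:Y\to(0,\infty)$ be smooth with $|\nabla r|<1$. Let $f\in\mathcal D'(\rn)$ satisfy $Rf=0$ on $Y$. If $B(y)\cap\supp f=\emptyset$ for one $y\in Y$, then $B(y)\cap\supp f=\emptyset$ for every $y\in Y$.
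\end{theorem}
\begin{proof}
Suppose not. Then $W$ has a boundary point $y_1\in Y$. Choose $\delta>0$ and $L<1$ so that $B(y_1,4\delta)\subset Y$, with $|\nabla r|\le L$ and $r>4\delta$ on this ball. Choose $a\in W$ with $|a-y_1|<\delta$ and $\ell_0:=d(a)-r(a)<(1-L)\delta$. Put $\rho=|y-a|$ and $\ell=d(a)-t$. Then $\supp u\subset\{\ell\le\rho\}$, and
\begin{equation}\label{Fbound}
|F-(\ell_0-\ell)|\le L\rho\qquad\text{for }\rho\le3\delta.
\end{equation}

We first show that $u$ is smooth near the cone $\Gamma=\{0<\ell=\rho\le3\delta\}$. The spheres $S(y,t)$ along one generator of $\Gamma$ are all internally tangent to $S(a,d(a))$ at the same point, and can meet $K$ only there. By \eqref{Fbound}, $F>0$ near the vertex and $F<0$ for $\rho\ge\delta$. So one of these spheres is $S(y)$ for some $y\in Y$. By Lemma \ref{lem:ell}, none of them has a conormal in $\WF(f)$, which proves the claim.

Let $Z$ be the compact set $\{\ell\le\rho\le3\delta,\ F\le0\}$. On $Z$ we have $\ell\ge\ell_0-L\rho$. Hence $\rho^2-\ell^2\ge0$ on $Z$, with equality only on $\Gamma\cap\{\rho\ge\ell_0/2\}$. For $\eps>0$ define
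\[
Q=\rho^2-(\ell-\eps)^2=(\rho^2-\ell^2)+2\eps\ell-\eps^2,\qquad Z_\eps=Z\cap\{Q\le4\delta\eps\}.
\]
On $Z_\eps$ we have $\rho^2-\ell^2=O(\eps)$ and $\ell\le2\delta+\eps/2$. Thus, for small $\eps$, the set $Z_\eps$ lies as close as we wish to $\Gamma\cap\{\ell_0/2\le\rho\le2\delta\}$. We can therefore fix $\eps$ and a bounded neighborhood $O$ of $Z_\eps$ such that, near $\overline O$, $u$ is smooth and
\[
\rho<3\delta,\qquad Q>0,\qquad \ell-\eps>L\rho .
\]

Take $\phi=1/Q$, $\mu=-2/Q^2$ and $m=1$. Since $Q''(\zeta)=2\ip\zeta\zeta$ and $\ip{dQ}{dQ}=4Q$,
\begin{gather*}
\phi''(\zeta)-\mu\ip\zeta\zeta=2Q^{-3}\ip{dQ}{\zeta}^2,\qquad
\phi''(d\phi)+\mu\ip{d\phi}{d\phi}=16Q^{-5},\\
\ip{d\phi}{dF}=2Q^{-2}\big(\ell-\eps+(y-a)\cdot\nabla r\big)>0 .
\end{gather*}
So Lemma \ref{lem:carl} applies to $U=\chi u$, where $\chi\in C_c^\infty(O)$ equals $1$ near $Z_\eps$. In $\overline D$, the function $PU$ is supported in $Z\setminus Z_\eps$, where $\phi<1/(4\delta\eps)$. Letting $\tau\to\infty$ gives $\chi u=0$ on $D\cap O\cap\{Q<4\delta\eps\}$.

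Let $y$ be the point at distance $\delta$ from $a$ on a shortest segment from $a$ to $K$. At $(y,d(y))$ we have $\ell=\rho=\delta$, $F<0$ and $Q<4\delta\eps$. Hence $u=0$ near this point, contradicting Lemma \ref{lem:front}.
\end{proof}

\begin{corollary}\label{cor:inj}
Let $r:\rn\to(0,\infty)$ be smooth with $|\nabla r|<1$, and suppose
\begin{equation}\label{escape}
\sup_{y\in\rn}\,(|y|-r(y))=\infty .
\end{equation}
Then $R$ is injective on $\mathcal E'(\rn)$. This applies in particular if $\sup|\nabla r|<1$.
\end{corollary}
\begin{proof}
By \eqref{escape}, every compact set misses some $B(y)$. The balls $B(y)$ cover $\rn$, so the result follows from Theorem \ref{thm:support}.
\end{proof}

\begin{example}\label{ex:sharp}
Let $r_\pm(y)=\sqrt{|y|^2\pm1}$. The map $\iota(x)=\mp x/|x|^2$ takes each corresponding sphere onto itself, with Jacobian $|x|^{2-2n}$. Thus $f=g-|x|^{2-2n}g\circ\iota$ satisfies $Rf=0$. Take $g\ne0$ smooth and supported near $2e_1$.

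Since $|\nabla r_+|<1$ on $\rn$, condition \eqref{escape} cannot be dropped from Corollary \ref{cor:inj}. For $r_-$, take $Y=\{|y|>M\}$ with $M$ large. Then $|\nabla r_-|$ is as close to $1$ as we wish. The ball $B(-2Me_1)$ misses $\supp f$, but $B(2Me_1)$ does not. So the constant $1$ in Theorem \ref{thm:support} cannot be increased.
\end{example}

\subsection{Removing the gradient bound}\label{sec:nograd}
Although the local theorem fails when $|\nabla r|>1$, a global one survives.

\begin{theorem}\label{thm:nograd}
Let $r:\rn\to(0,\infty)$ be smooth. Suppose that the set $Z_\infty$ on which $1-|\nabla r|^2$ vanishes to infinite order has $(n-1)$-dimensional Hausdorff measure zero. If $f\in C^\infty(\rn)$, $Rf=0$ on $\rn$, and $B(y)\cap\supp f=\emptyset$ for one $y$, then $f=0$. In particular, $R$ is injective on $C_c^\infty(\rn)$ if \eqref{escape} holds.
\end{theorem}

Every real-analytic $r$ satisfies the hypothesis on $Z_\infty$. Indeed, $|\nabla r|\equiv1$ is impossible, because $r$ would become negative along its gradient flow.

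For the rest of this section, $f\neq0$ is smooth and $Rf=0$ on $\rn$. A \emph{ray} is a segment $\gamma(t)=x+t\theta$, $0\le t\le t_*$, with $x\in K$, $|\theta|=1$ and $d(\gamma(t))=t$. Every point outside $K$ is the endpoint of a ray. At an interior point of a ray, $x$ is the unique nearest point of $K$, and $d$ is differentiable with $\nabla d=\theta$.

\begin{lemma}\label{lem:energy}
Let $\gamma$ be a ray, and suppose $G(\gamma(t_1))>0>G(\gamma(t_2))$ with $0<t_1<t_2<t_*$. Then every neighborhood of $\gamma([t_1,t_2])$ contains a point where $G>0$ and $q>0$.
\end{lemma}
\begin{proof}
Suppose not. Put $y_2=\gamma(t_2)$ and $\chi=(t_2+\eps-t-|y-y_2|)_+$. The ball $B(y_2,t_2)$ meets $K$ only at $\gamma(0)$. So, for small $\eps>0$, the set $\supp u\cap\supp\chi\cap\{t\ge t_1\}$ lies close to $\{(\gamma(t),t):t_1\le t\le t_2\}$. In particular, its slice at $t=t_1$ lies in $D$.

Let $e=\frac12(u_t^2+|\nabla u|^2+u^2)$. By \eqref{darboux}, $e_t-\operatorname{div}(u_t\nabla u)=(1+V)uu_t$. Multiply by $\chi\exp(-\lambda t)$ and integrate over $\{t>r(y),\ t>t_1\}$. There is no boundary term at $t=t_1$. The terms containing derivatives of $\chi$ are nonnegative, since $-\chi_t\ge|\nabla\chi|$. The boundary term on $\Sigma$ is
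\[
-\frac12\int_\Sigma\chi\exp(-\lambda t)\,q\,u_t^2\,dy .
\]
It is nonnegative, because $u_t=0$ on $\Sigma$ where $G\le0$, and $q\le0$ at the other relevant points. Hence $(\lambda-C)\int\chi\exp(-\lambda t)\,e\le0$, with $C$ independent of $\lambda$. So $u=0$ near $(y_2,t_2)$, contradicting Lemma \ref{lem:front}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nograd}]
Suppose $f\ne0$ and $W\neq\emptyset$. On a ray ending in $W$, the function $G$ starts positive and ends negative. We call its first zero an \emph{exit point}.

\emph{Step 1: $q=0$ at every exit point $y$.}
If $q(y)>0$, then $G$ has negative derivative along the ray at $y$, so $y\in\partial W$. This contradicts Theorem \ref{thm:support} on a small ball about $y$.

If $q(y)<0$, then $\nabla G(y)\ne0$, so there are points $a\in W$ arbitrarily close to $y$. Choose a ball about $y$ on which $q<0$, and a point $\gamma(t_1)$ of this ball which precedes $y$ on its ray. As $a\to y$, any rays $\gamma_a$ ending at $a$ converge to $\gamma|_{[0,d(y)]}$. Thus $G(\gamma_a(t_1))>0$ for $a$ near $y$, and $\gamma_a$ stays in the ball after time $t_1$. This contradicts Lemma \ref{lem:energy}.

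\emph{Step 2: there is a piece of smooth hypersurface $N$ with the following properties. Near $N$, $d$ is smooth and $\nabla d$ is transversal to $N$. On $N$, $G=0$ and $q$ vanishes to a constant finite order $k\geq1$. On the side from which the rays arrive, $G\ge0$.}

For $i\in\mathbb N$, let $E_i$ be the compact set of $y$ with $|y|\le i$ and $G(y)=0$ for which some unit vector $\theta$ satisfies
\[
d(y+\sigma\theta)=d(y)+\sigma\quad(|\sigma|\le1/i),\qquad G(y+\sigma\theta)\ge0\quad(-1/i\le\sigma\le0).
\]
Each exit point lies in some $E_i$, and $\theta=\nabla d(y)$. For $y,y'\in E_i$, the Lipschitz bound for $d$ gives
\[
\frac4i\le\sum_\pm\Big|\frac{\theta+\theta'}i\pm(y-y')\Big|\le2\Big(\frac{4-|\theta-\theta'|^2}{i^2}+|y-y'|^2\Big)^{1/2}.
\]
So $\theta$ is Lipschitz on $E_i$. Put $\Psi(y,\sigma)=y+\sigma\theta(y)$ and, for $E\subset E_i$, put $E^*=\Psi(E\times[0,i])$. If $E$ has $(n-1)$-dimensional measure zero, then $E^*$ is Lebesgue null.

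The set where $q$ vanishes to order exactly $k$ is locally closed. It is locally contained in a smooth hypersurface $\{\partial^\alpha q=0\}$ with $|\alpha|=k-1$. By Step 1, $W$ is therefore covered by countably many compact sets $E^*$, where either $E\subset Z_\infty$, or $E$ lies in a smooth hypersurface $N$ and $q$ has constant finite order on $E$. By Baire's theorem one of these sets $E^*$ has an interior point. It must be of the second kind.

Let $\nu$ be a unit normal field on $N$. Since $G=0$ on $E$, the vector $\theta-\nabla r$ is normal to $N$ at each density point of $E$ in $N$. Both $\theta$ and $\nabla r$ are unit vectors there, so
\[
\theta=\nabla r\qquad\text{or}\qquad\theta=\nabla r-2(\nabla r\cdot\nu)\nu .
\]
These equations define compact sets $E',E''\subset E$ which cover $E$ up to a null set. The closed set $(E')^*\cup(E'')^*$ then contains the interior of $E^*$, so one of its two parts has an interior point. We may thus assume that $\theta|_E$ extends smoothly to $N$, and hence that $\Psi$ is smooth on $N\times\mathbb R$.

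By Sard's theorem, the critical values of $\Psi$ on $E\times[0,i]$ form a compact null set. So some closed ball in $E^*$ is covered by the images of finitely many compact subsets of $E\times[0,i]$, near each of which $\Psi$ is a diffeomorphism. One of these images has an interior point. After shrinking $N$, we therefore have $N\subset E$, and $d\Psi$ is invertible somewhere on $N\times\mathbb R$.

If $\theta$ were everywhere tangent to $N$, then $d$ would grow at unit speed along its integral curves. These curves would be straight, $\theta$ would be constant on them, and $d\Psi$ would be singular everywhere. Hence $\theta$ is transversal to $N$ at some point. Near that point $\Psi(y',\sigma)$, $y'\in N$, is a coordinate system in which $d=r(y')+\sigma$. This completes Step 2. We use these coordinates from now on, so that $\partial_\sigma=\nabla d\cdot\nabla$.

\emph{Step 3: after shrinking $N$, there are an integer $\kappa\ge1$ and a smooth $g>0$ such that}
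\begin{equation}\label{normal}
G=(-\sigma)^\kappa g,\qquad q>0\ \text{ for }\sigma<0 .
\end{equation}
We have
\begin{equation}\label{qG}
-2G_\sigma-|\nabla G|^2=q=\sigma^kq_1,\qquad q_1\neq0 .
\end{equation}
In particular, $q$ has one sign on $\{\sigma<0\}$. If $G_\sigma\neq0$ at some point of $N$, then near that point $G=-\sigma g$ with $g>0$. Lemma \ref{lem:energy} shows that the sign of $q$ is positive.

Otherwise $G=O(\sigma^2)$. If $G=O(\sigma^j)$ with $2\le j\le k$, then \eqref{qG} gives $G_\sigma=O(\sigma^j)$. By induction $G=O(\sigma^{k+1})$, and so $-2G_\sigma=\sigma^kq_1+O(\sigma^{k+1})$. Since $G\ge0$ for $\sigma<0$, we obtain \eqref{normal} with $\kappa=k+1$.

\emph{Step 4: a singular Carleman weight.}
Fix $y_0\in N$ and a small $\delta>0$. Put $p=\kappa+1\ge2$ and
\begin{gather*}
v=t-d(y),\qquad\psi=\delta+\sigma-|y'-y_0|^2,\qquad O=\{\sigma<0,\ \psi>0,\ 0<v<\psi^p\},\\
\phi=p\log\psi-\log v,\qquad m=\frac1{v\psi},\qquad\mu=-\frac m4 .
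\end{gather*}
On $O$ we have $\psi<\delta$ and $v/\psi<\delta$. Below, $o(1)$ tends to zero with $\delta$, uniformly on $O$. We check the hypotheses of Lemma \ref{lem:carl}, using $\ip{dv}{dv}=0$, $\ip{dv}{d\psi}=-1$ and $(\nabla^2d)\nabla d=0$.

For $\zeta=(\xi,\zeta_0)$, let $\xi^\perp$ be the part of $\xi$ orthogonal to $\nabla d$, and put
\[
A=-\frac{\ip{dv}\zeta}v,\qquad B=\frac{\nabla\psi\cdot\xi}\psi,\qquad H=\frac{\xi^\perp}{\sqrt{v\psi}} .
\]
Then $\nabla d\cdot\xi=\psi B+O(\sqrt{v\psi}\,|H|)$ and $\ip{d\phi}\zeta=A+pB$. Up to errors $o(1)(A^2+B^2+|H|^2)$,
\begin{align*}
\phi''(\zeta)&=A^2-pB^2+\frac{(\nabla^2d)(\xi^\perp,\xi^\perp)}v+\frac{p\,(\nabla^2\psi)(\xi,\xi)}\psi\approx A^2-pB^2,\\
m\ip\zeta\zeta&=m\big(|\xi^\perp|^2+2vA\,\nabla d\cdot\xi-v^2A^2\big)\approx|H|^2+2AB .
\end{align*}
The form $A^2-pB^2+\frac12AB+\frac14|H|^2$ equals $p(p-\frac32)B^2+\frac14|H|^2$ on the hyperplane $A+pB=0$. It therefore becomes positive definite on adding a large multiple of $(A+pB)^2$. This gives (a) for small $\delta$.

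For $\zeta=d\phi$ we have $A=pm$, $B=(1+o(1))m$ and $H=o(1)m$. So the left side of (b) is $(p(p-\frac32)+o(1))m^2$, and (b) holds.

Next, $\Box\phi=\Delta d/v+p\Delta\psi/\psi-p|\nabla\psi|^2/\psi^2$. Thus $h$ is a sum of smooth multiples of $v^{-1}$, $\psi^{-1}$, $\psi^{-2}$ and $(v\psi)^{-1}$, each of which is $O(m)$. Because $dv$ is null and $v<\psi$, applying $\Box$ costs at most a factor $O(m)$. This gives (c).

Finally, $F=v-G$. On $\Sigma\cap O$ we have $G=v<\psi^{\kappa+1}$, so $|\sigma|=o(1)\psi$ by \eqref{normal}. Therefore
\[
\ip{d\phi}{dF}=-\frac{G_\sigma}G-\frac p\psi(1+\nabla\psi\cdot\nabla G)=\frac\kappa{|\sigma|}+O\Big(\frac1\psi\Big)>0 .
\]
Together with \eqref{normal}, this gives (d).

Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\eps>0$, the function $U=\chi(\phi)\chi(v/\eps)u$ satisfies the support condition of Lemma \ref{lem:carl}, since $v\le G$ on $\overline D$. Now $u$ is smooth and vanishes for $v<0$, so all its derivatives are $O(v^j)$ for every $j$. The weight $e^{\tau\phi}$ and the derivatives of the cutoffs are bounded by powers of $1/v$, uniformly in $\eps$. We may therefore let $\eps\to0$ with $\tau$ fixed, and obtain
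\[
\tau^3\int_{D\cap O}m^2e^{2\tau\phi}\chi(\phi)^2u^2\le C'\int_{D\cap O}e^{2\tau\phi}\big([\Box,\chi(\phi)]u\big)^2\le C''e^{4\tau}.
\]
Letting $\tau\to\infty$ gives $u=0$ on $D\cap O\cap\{\phi>2\}$. For $y=\Psi(y_0,-\delta/2)$, this set contains all points near $(y,d(y))$ with $v>0$. Hence $u=0$ near $(y,d(y))$, contradicting Lemma \ref{lem:front}.
\end{proof}

\section{Artifact chains and a criterion for stability}\label{sec:stab}

Throughout this section, $r$ is smooth and positive on $\rn$ with $|\nabla r|<1$, and $\Omega,Y\subset\rn$ are open.

\begin{definition}
We say that $R$ is \emph{$H^s$-stable} on $\Omega$ if, for each compact $\Kc\subset\Omega$, there are $\chi\in C_c^\infty(Y)$ and $C>0$ such that
\begin{equation}\label{stab}
\|f\|_s\le C\|\chi Rf\|_{s+(n-1)/2},\qquad f\in H^s(\Kc).
\end{equation}
\end{definition}

The reverse inequality always holds, since $R_\pm$ have order $(1-n)/2$. So the order in \eqref{stab} is the best possible.

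\subsection{The criterion}
The function $t\mapsto r(x\pm t\xi/|\xi|)-t$ is strictly decreasing, so \eqref{canon} has at most one solution $y$. Let $\Vc_\pm$ be the open conic set of $(x,\xi)$ for which there is a solution in $Y$. Then $C_\pm:\Vc_\pm\to T^*Y\setminus0$ are diffeomorphisms. We define
\[
T=C_-^{-1}C_+:\Vc_+\to\Vc_-,\qquad\Uc=-R_-^{-1}R_+,
\]
where $R_-^{-1}$ is a microlocal parametrix. Thus $\Uc$ is an elliptic FIO of order zero associated with $T$, defined microlocally on $\Vc_+$. The base points of $T^{\pm1}z$ are the artifact points of $z$ in the sense of \cite{WQ}.

The \emph{chain} of a covector $z$ is the sequence $z_j=(x_j,\xi_j)=T^jz$, $j\in J$, where $J\ni0$ is the largest interval of integers on which it is defined. It may be finite, and an invisible covector forms a chain by itself. Put
\[
w_j(z)=\big(|\xi_j|/|\xi_0|\big)^{s+n/2-1}\quad(j\in J),\qquad w_j(z)=0\quad(j\notin J).
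\]
By \eqref{symbol}, $w_j$ is the factor by which $\Uc^j$ changes the $H^s$ size of a singularity at $z$.

One exceptional case needs care. If $T^k$ is the identity near $z$ for some $k\ge1$, then $\Uc^k$ is microlocally a pseudodifferential operator. We call $z$ \emph{detuned} if, for some such $k$, its principal symbol at $z$ differs from $1$. There are no detuned covectors unless some power of $T$ is the identity on an open set.

\begin{definition}
A covector $z$ is \emph{$s$-trapped} in $\Omega$ if the points $x_j$ lie in a compact subset of $\Omega$, $\sup_jw_j(z)<\infty$, and $z$ is not detuned.
\end{definition}

\begin{theorem}\label{thm:stab}
Let $s\in\mathbb R$. Then $R$ is $H^s$-stable on $\Omega$ if and only if no covector is $s$-trapped in $\Omega$ and $R:H^s_c(\Omega)\to\mathcal D'(Y)$ is injective.

Injectivity is automatic if $Y$ is connected, the balls $B(y)$, $y\in Y$, cover $\Omega$, and each compact subset of $\Omega$ misses one of them. In particular, it is automatic if $Y=\rn$ and \eqref{escape} holds.
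\end{theorem}
\begin{proof}
The second paragraph follows from Theorem \ref{thm:support}, and stability clearly implies injectivity. We assume injectivity and prove the two implications.

\emph{Instability gives an $s$-trapped covector.}
If $R$ is not stable, there are a compact $\Kc\subset\Omega$ and $f_i\in H^s(\Kc)$ with $\|f_i\|_s=1$ and $Rf_i\to0$ in $H^{s+(n-1)/2}_{\rm loc}(Y)$. By injectivity, $f_i\to0$ weakly. After passing to a subsequence, $f_i$ has a microlocal defect measure \cite{Gerard}. This is a probability measure $\nu$ on $\Kc\times S^{n-1}$ such that $(Af_i,f_i)_{L^2}\to\int\sigma_A\,d\nu$ for every classical pseudodifferential operator $A$ of order $2s$. We let $T$ act on $\rn\times S^{n-1}$ by homogeneity.

Let $a$ be smooth and homogeneous of degree zero, with support in $\Vc_-$ which is compact modulo dilations. Choose $A$ of order $2s+n-1$, with kernel compactly supported in $Y\times Y$, such that $\beta\sigma_A=(|\xi|^{2s+n-2}a)\circ C_-^{-1}$. Since $R_+f_i+R_-f_i\to0$, the quantities $(AR_\pm f_i,R_\pm f_i)_{L^2}$ have the same limit. By \eqref{symbol},
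\[
\int a\,d\nu=\int_{\Vc_+}w_1^2\;a\circ T\,d\nu .
\]
Iterating in both directions shows that, for each $j\in\mathbb Z$, $T^j$ pushes $w_j^2\nu$ forward to the restriction of $\nu$ to the range of $T^j$. Consequently the chain of any $z\in\supp\nu$ stays in $\supp\nu$, and
\begin{equation}\label{mass}
\int w_j^2\,d\nu\le1,\qquad j\in\mathbb Z .
\end{equation}

Also, $f_i-\Uc f_i\to0$ in $H^s$ microlocally on $\Vc_-$. If $T^k$ is the identity near $z$, it follows that $(I-\Uc^k)f_i\to0$ microlocally near $z$. By ellipticity, $\supp\nu$ contains no detuned covector.

Suppose that $\sup_jw_j(z)=\infty$ for every $z\in\supp\nu$. The sets $\{w_j>2\}$ are open, so by compactness there is $M$ with $\max_{|j|\le M}w_j>2$ on $\supp\nu$. Since $w_{j+j'}(z)=w_j(z)w_{j'}(T^jz)$ along a chain, $\max_{|j|\le lM}w_j>2^l$ on $\supp\nu$ for every $l\geq1$. Then \eqref{mass} gives $4^l\le2lM+1$, which is false for large $l$. So some $z\in\supp\nu$ is $s$-trapped.

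\emph{An $s$-trapped covector $z$ gives instability.}
Choose $\psi\in C_c^\infty(\Omega)$ equal to $1$ near the closure of $\{x_j\}$, and let $\Kc=\supp\psi$. Fix $\chi\in C_c^\infty(Y)$. We show that \eqref{stab} fails for every $C$.

Call a family $g$, depending on $\hbar\to0$ and supported in a fixed compact set, a \emph{packet of size $c$ at $z$} if $\|g\|_s\to c$ and $\|g-a(x,\hbar D_x)g\|_s\to0$ for every $a\in C_c^\infty(T^*\rn\setminus0)$ equal to $1$ near $z$. Suitable multiples of $e^{ix\cdot\xi_0/\hbar}\varphi((x-x_0)/\sqrt\hbar)$, $\varphi\in C_c^\infty$, are examples. We use the following consequences of the symbol calculus and Egorov's theorem (see \cite{Zworski}).
\begin{itemize}
\item Packets at different covectors are asymptotically orthogonal in $H^s$.
\item A pseudodifferential operator of order zero acts on a packet at $z$, up to $o(1)$, as multiplication by its principal symbol at $z$.
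\item $\Uc^j$ takes a packet of size $1$ at $z$ to one of size $w_j(z)$ at $z_j$, by \eqref{symbol}.
\item If $z\notin\Vc_\pm$, then $\chi R_\pm g\to0$ in $H^{s+(n-1)/2}$.
\end{itemize}

Let $g$ be a packet of size $1$ at $z$, and put $g_j=\psi\,\Uc^jg$. Up to errors which tend to zero in $H^{s+(n-1)/2}$, we have $\chi R_-g_{j+1}=-\chi R_+g_j$ for $j,j+1\in J$. Likewise $\chi R_+g_j=0$ if $j=\max J$, and $\chi R_-g_j=0$ if $j=\min J$. For a finitely supported real sequence $c_j$, the function $f=\sum_{j\in J}c_jg_j$ therefore satisfies
\[
\chi Rf=\chi R_+\sum_{j,j+1\in J}(c_j-c_{j+1})g_j+o(1).
\]
If the $z_j$ which occur in these sums are distinct, then
\begin{equation}\label{quasi}
\limsup_{\hbar\to0}\frac{\|\chi Rf\|^2_{s+(n-1)/2}}{\|f\|_s^2}\le C_\chi\frac{\sum_j(c_j-c_{j+1})^2w_j^2}{\sum_jc_j^2w_j^2},
\end{equation}
where $C_\chi$ does not depend on the sequence $c_j$. Take $c_j=(e^{-\eps|j|}-e^{-\eps M})_+$. Since $w_j$ is bounded, the last quotient has limit at most $(e^\eps-1)^2$ as $M\to\infty$. This proves instability if $z$ is not periodic.

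Next suppose that $z$ is periodic, but that no power of $T$ is the identity near $z$. For each $M$ there are covectors $z'$ arbitrarily close to $z$ which are not fixed by $T^{(2M+2)!}$. The points $T^jz'$, $|j|\le M+1$, are then distinct. The right side of \eqref{quasi} is continuous in $z'$, so the same argument applies.

Finally, suppose that $T^k$ is the identity near $z$, with $k\ge1$ minimal. The first return map at $z$ has finite order, so it is locally conjugate to its differential by the usual averaging. Hence there are covectors $z'$ of exact period $k$ arbitrarily close to $z$. Start from a packet at $z'$ and put $f=g_0+\dots+g_{k-1}$. Then $\lim\|f\|_s\ge1$ and
\[
\chi Rf=\chi R_-(g_0-g_k)+o(1)=\big(1-\sigma_{\Uc^k}(z')\big)\chi R_-g_0+o(1).
\]
Since $z$ is not detuned, $\sigma_{\Uc^k}(z')\to1$ as $z'\to z$. So \eqref{stab} fails again.
\end{proof}

\begin{corollary}\label{cor:weak}
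Let $Y=\rn$, and suppose that each compact subset of $\Omega$ misses some $B(y)$. If the reconstruction is weakly stable on $\Omega$ in the sense of \cite{WQ}, then $R$ is $H^s$-stable on $\Omega$ for every $s$.
\end{corollary}
\begin{proof}
Weak stability means that each covector over $\Omega$ lies in $\Vc_+\cup\Vc_-$ and has no artifact in $\Omega$. So every chain leaves $\Omega$ in one step.
\end{proof}

\subsection{Stability without the Bolker condition}
Let $Y=\rn$ and $\sup|\nabla r|<1$. Then \eqref{escape} holds and every chain has $J=\mathbb Z$. Moreover, the spheres which meet a given compact set have their centers in a compact set.

Let $y_j$ be the center of the sphere which links $z_j$ to $z_{j+1}$, and let $r_j=r(y_j)$. Put $I_j=x_j\cdot\xi_j$ and $\Pi_j=|y_j|^2-r_j^2$. From \eqref{canon},
\begin{align}
I_{j+1}-I_j&=(|\xi_j|+|\xi_{j+1}|)\big(r_j-y_j\cdot\nabla r(y_j)\big),\label{Ij}\\
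\Pi_j-\Pi_{j-1}&=2(r_j+r_{j-1})\,I_j/|\xi_j| .\label{Pj}
\end{align}

\begin{proposition}\label{prop:star}
Let $Y=\rn$ and $\sup|\nabla r|<1$. If $r(y)>y\cdot\nabla r(y)$ whenever $S(y)$ meets $\Omega$, then $R$ is $H^s$-stable on $\Omega$ for every $s$.
\end{proposition}
\begin{proof}
Suppose that a chain stays in a compact subset of $\Omega$. By \eqref{Ij}, $I_{j+1}-I_j\ge c(|\xi_j|+|\xi_{j+1}|)$ for some $c>0$. If $I_0\ge0$, then $I_j\ge c|\xi_j|$ for $j\ge1$. If $I_0<0$, then $I_j\le-c|\xi_j|$ for $j\le-1$. In either case \eqref{Pj} makes $\Pi_j$ unbounded, which is impossible. Now apply Theorem \ref{thm:stab}.
\end{proof}

The next example shows that the strict inequality is needed, and that the dependence on $s$ in Theorem \ref{thm:stab} does occur.

\begin{example}\label{ex:trap}
Let $n=2$, and let $\alpha:S^1\to(0,\pi/2)$ be smooth with $|\alpha'|<1$. For $y=|y|e^{i\vartheta}$ put $r(y)=\Theta(|y|\sin\alpha(\vartheta))$. Here $\Theta$ is smooth, $0\le\Theta'\le1$, $\Theta$ is a positive constant near $0$, and $\Theta(t)=t$ for large $t$. Then $\sup|\nabla r|<1$, so $R$ is injective on $\mathcal E'(\mathbb R^2)$. Let $\Omega=\{|x|>M\}$ with $M$ large. Every sphere which meets $\Omega$ has $r=|y|\sin\alpha=y\cdot\nabla r$.

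Consider a chain in a compact subset of $\Omega$. By \eqref{Ij}, $I_j=I$ is constant. If $I\ne0$, then \eqref{Pj} gives $\sum_j|\xi_j|^{-1}<\infty$, so $|\xi_j|\to\infty$ as $j\to\pm\infty$.

The chains with $I=0$ lie on circles about the origin, and $x_j,x_{j+1}$ are the points where the tangents from the origin touch $S(y_j)$. Up to reversing the chain, the polar angle $\varphi_j$ of $x_j$ satisfies $\varphi_{j+1}=\Phi(\varphi_j)$, where $\Phi(\vartheta-\alpha(\vartheta))=\vartheta+\alpha(\vartheta)$. By \eqref{canon},
\[
\frac{|\xi_{j+1}|}{|\xi_j|}=\frac{1-\alpha'}{1+\alpha'}=\frac1{\Phi'(\varphi_j)} .
\]

(a) Let $\alpha$ be a constant irrational multiple of $\pi$. The chains with $I=0$ are not periodic and have $w_j=1$. So $R$ is not $H^s$-stable on $\Omega$ for any $s$, although $\sup|\nabla r|\le\sin\alpha$ can be arbitrarily small.

(b) Let $\alpha=\frac\pi4+\frac18\sin4\vartheta$. The map $\Phi-\frac\pi2$ commutes with translation by $\frac\pi2$, and its fixed points have multipliers $3$ and $\frac13$ alternately. At a fixed point, $|\xi_j|=3^{\pm j}|\xi_0|$. Every other orbit runs from a repelling to an attracting fixed point, so $|\xi_j|\to\infty$ as $j\to\pm\infty$. Since $w_j=(|\xi_j|/|\xi_0|)^s$, we conclude that $R$ is $H^s$-stable on $\Omega$ if and only if $s>0$.
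\end{example}

\section{Applications in CST and URT}\label{sec:app}

We now apply our theorems to the three geometries of \cite[section 4]{WQ}. None of the arguments uses the symmetry of the scanner.

\subsection{Linear translation CST}
Here $n=2$ and $r(y)=\sqrt{y_2^2+\alpha^2}$, where $2\alpha$ is the distance from source to detector. Condition \eqref{escape} holds along the $y_1$ axis. So $R$ is injective on all of $\mathcal E'(\mathbb R^2)$, even if the support lies on both sides of the scanner.

If $f$ is compactly supported in $\{0<x_2<b\}$, much less data is needed. Take $Y=\{|y_2-c|<\eps\}$ with $c\ge b/2$ and any $\eps>0$. The discs $B(y)$, $y\in Y$, cover the strip, and they miss $\supp f$ when $|y_1|$ is large. By Theorem \ref{thm:support}, these data determine $f$. Since $y_2$ is determined by the scattered energy, one arbitrarily narrow energy window suffices for uniqueness.

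\subsection{Rotational CST}
Here $r(y)=\sqrt{\alpha^2+(1-|y|)^2}$, and $f$ is compactly supported in the open unit ball. Let $Y$ be any connected open cone in $\rn\setminus\{0\}$. The ball $B(y)$ contains the unit ball when $|y|<\alpha^2/4$. It misses $\supp f$ when $|y|$ is large, because $|y|-r(y)\to1$. By Theorem \ref{thm:support}, an arbitrarily small range of scanner angles determines $f$.

\subsection{Constant and slowly varying radii}
For constant $r$, which models URT at a fixed depth, the estimates in \cite{WQ} concern supports in a ball of radius $r$. Proposition \ref{prop:star} gives $H^s$-stability on all of $\rn$ for every $s$, although the Bolker condition fails there. The same holds for every $r$ with $\sup|\nabla r|<1$ and $r>y\cdot\nabla r$.

\section{Conclusion}

For smooth $r$ with $|\nabla r|<1$, we proved a support theorem which needs neither analyticity nor the Bolker condition, and we characterized stability in every Sobolev space. The two properties are different. By Example \ref{ex:trap}, $R$ can be injective and unstable for every $s$, or stable for exactly the positive $s$.

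One natural statement remains open here: that \eqref{escape} alone makes $R$ injective on $C_c^\infty(\rn)$ for every smooth positive $r$. Theorem \ref{thm:nograd} proves this unless $1-|\nabla r|^2$ vanishes to infinite order on a set of positive $(n-1)$-dimensional measure. In that remaining case we have neither a proof nor a counterexample.

\end{document}
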